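\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Virtual residue without growth conditions]{The exponential integral for virtual residues without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang and Li expressed the virtual residue $\Res\frac{\psi}{s}$ as an exponential type integral, under growth conditions on the manifold, the section, its derivative and the weight. We prove their formula whenever the integral converges absolutely and $|s|$ has no finite asymptotic value, and we extend it to bundles of any rank and to Koszul--Dolbeault cocycles. Two converse theorems show that the condition on $|s|$ is sharp.
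\end{abstract}

\maketitle

\section{Introduction}

The genus zero correlators of a B-twisted Landau--Ginzburg model have two descriptions. The path integral reduces to a Gaussian integral over the constant maps, and this integral is expected to localize to a residue at the critical locus of the superpotential \cite{Va,HL}. For isolated critical points the residue is that of Grothendieck \cite[Chapter 5]{GH}. Since the target space is not compact, the agreement of the two descriptions depends on what happens at infinity.

Chang and Li \cite{CL} treated this question for zero loci of any dimension. Let $V$ be a holomorphic bundle of rank $n$ on an $n$-dimensional complex manifold $M$, and let $s$ be a holomorphic section whose zero locus $Z$ is compact. To each \emph{weight} $\psi\in\Gamma(M,K_M\otimes\det V)$ they attach a \emph{virtual residue} $\Res_Z\frac{\psi}{s}$, which depends only on the data near $Z$. For a Hermitian metric $h$ on $V$ put $\xi=-(*,s)_h$ and $S=-|s|^2+\dbar\xi$. Their main theorem \cite[Theorems 1.1 and 4.13]{CL} is the following counterpart of the Mathai--Quillen formula \cite{MQ}:
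\begin{equation}\label{formula}
\Res_Z\frac{\psi}{s}=\frac{(-1)^n}{(2\pi i)^n}\int_M\psi\lrcorner e^{S}.
\end{equation}
They assume that $M$ has a complete Hermitian metric of polynomial volume growth, that $s$, $\nabla s$ and $\psi$ grow at most polynomially in the distance, and that $|s|$ grows at least linearly.

We replace all of these assumptions by one topological condition on the function $|s|$. A continuous path $\gamma:[0,\infty)\to M$ is \emph{divergent} if it eventually stays outside each compact set. An \emph{asymptotic value} of a function on $M$ is its limit along some divergent path.

\begin{theo}\label{thA}
Let $h$ be any Hermitian metric on $V$.
\begin{enumerate}
\item If $|s|$ has no finite asymptotic value, then \eqref{formula} holds for every weight $\psi$ for which the integral converges absolutely.
\item If $|s|:M\to[0,\infty)$ is proper, then for every weight $\psi$ and every $R>0$,
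$$\frac{(-1)^n}{(2\pi i)^n}\int_{|s|^2<R}\psi\lrcorner e^{S}
=\Big(1-e^{-R}\sum_{k=0}^{n-1}\frac{R^k}{k!}\Big)\Res_Z\frac{\psi}{s}.$$
In particular \eqref{formula} holds for all weights as an improper integral.
\end{enumerate}
\end{theo}

The assumptions of \cite{CL} force $|s|$ to be proper and the integral to converge absolutely, so either part contains their theorem. Part (1) even allows $|s|$ to tend to zero along a divergent sequence. It is a special case of Theorem \ref{general}, in which $V$ has any rank and $\psi$ is replaced by a cocycle of the Koszul--Dolbeault complex. For any $(M,V,s,\psi)$, every conformal class of metrics contains one to which part (1) applies (Corollary \ref{exist}).

Some condition on $|s|$ is needed (Example \ref{fail}). Our second result determines exactly how far $|s|$ can be moved before the formula breaks down. Put
$$\ep_0(h)=\inf_{\gamma,\,c}\ \limsup_{x\to\infty}\big|\,|s|_h(\gamma(x))-c\,\big|\ \in[0,\infty],$$
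where $\gamma$ runs over the divergent paths and $c$ over $[0,\infty)$.

\begin{theo}\label{thB}
Let $M$ be connected and $n\ge2$. Let $\psi\not\equiv0$ be a weight and $h$ a metric for which the integral in \eqref{formula} converges absolutely. For $0<\ep\le\infty$, consider all metrics $h'$ such that
$$\sup_M\big|\,|s|_{h'}-|s|_h\big|<\ep$$
and the integral for $h'$ converges absolutely. The set of values taken by the right side of \eqref{formula} on these metrics is
$$\Big\{\Res_Z\frac{\psi}{s}\Big\}\quad\text{if }\ep\le\ep_0(h),\qquad\qquad \CC\quad\text{if }\ep>\ep_0(h).$$
\end{theo}

Thus one finite asymptotic value suffices to give the integral any value, at the cost of an arbitrarily small change of $|s|$. Taking $\ep=\infty$, we see that \eqref{formula} survives all bounded changes of $|s|$ if and only if $|s|$ is unbounded on every divergent path.

The metrics $h'$ that we construct are not close to $h$; only the norms of $s$ are close. Moreover no converse for a fixed metric can hold on all manifolds, since deleting a point of $M\setminus Z$ changes neither side of \eqref{formula}. There is such a converse for flat metrics in the algebraic setting, which includes the polynomial Landau--Ginzburg models on $\CC^n$ with nonzero Hessian.

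\begin{theo}\label{thC}
Let $M$ be a smooth connected variety of dimension $n$, projective over an affine variety. Let $V$ be trivial with the standard metric, and let $s:M\to\CC^n$ be a dominant regular map with compact zero locus. If $s$ is proper, then for every algebraic weight the integral converges absolutely and \eqref{formula} holds. If $s$ is not proper, there is an algebraic weight for which the integral converges absolutely and \eqref{formula} fails.
\end{theo}

On compact manifolds, integrals of this type were studied by Beasley and Witten \cite{BW}, Feng and Ma \cite{FM}, and M.-L. Li \cite{Li}. On noncompact ones, Herbst and Lazaroiu \cite{HL} derived a one-parameter family of Gaussian traces from the path integral. Babalic, Doryn, Lazaroiu and Tavakol \cite{BDLT} constructed the traces rigorously by means of compactly supported forms. S. Li and Wen \cite{LW} obtained the residue pairing from $L^2$ Hodge theory, under analytic conditions at infinity. We know of no earlier weakening of the hypotheses of \eqref{formula}, and of no converse to it.

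Several of our tools are borrowed. The trace in Section 2 comes from \cite{CL} and \cite{LLS}. Applying a function to an exact element of a Koszul--Dolbeault complex, and averaging residue integrals radially, are familiar from weighted integral formulas and Bochner--Martinelli residues \cite{An,PTY}. The passage from nested components to an asymptotic path goes back to Iversen's work on meromorphic functions; see \cite{BE}.

\smallskip
\noindent{\bf Convention}. Manifolds are second countable, and Hermitian metrics are smooth and linear in the first variable. Commutators are graded. The integral of a bundle valued form of mixed degree means the integral of its scalar component of type $(n,n)$.

\section{The trace and functions of the exponent}

In Sections 2 and 3 the rank of $V$ is arbitrary, except where a weight $\psi$ appears. The zero locus $Z$ is always compact. We write $u=|s|^2$.

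\subsection{Operators on the Koszul--Dolbeault complex}
Let
$$E_M=\bigoplus_mE^m_M,\qquad E^m_M=\bigoplus_{p+q=m}\Omega^{(n,q)}(\wedge^pV),\qquad \dbar_s=\dbar+s\wedge,$$
where one-forms and sections of $V$ anticommute, so that $\dbar_s^2=0$. Let $E_{c,M}$ be the subcomplex of compactly supported elements. By Stokes' theorem,
\begin{equation}\label{stokes}
\int_M\dbar_s\beta=0\qquad\text{for }\beta\in E_{c,M}.
\end{equation}

Let $\iota_\xi$ be the odd derivation given by contraction with $\xi$, and put $L=[\dbar,\iota_\xi]$. In a holomorphic frame $\{e_i\}$ with dual frame $\{e^i\}$,
\begin{equation}\label{L}
L=-\sum_i\dbar a_i\wedge\iota_{e^i},\qquad a_i=(e_i,s)_h.
\end{equation}
Hence $L$ is even, nilpotent and $C^\infty(M)$-linear. Since $[s\wedge,\iota_\xi]=-u$, we have
$$P:=u-L=-[\dbar_s,\iota_\xi].$$
For $f\in C^\infty(\RR)$ we define $f(P)$ by the finite Taylor series
$$f(P)=\sum_{k\ge0}\frac{(-1)^k}{k!}f^{(k)}(u)L^k.$$
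Write $\alpha\in E^n_M$ as $\sum_k\alpha_k$ with $\alpha_k\in\Omega^{(n,n-k)}(\wedge^kV)$. The scalar component of $f(P)\alpha$ is then
\begin{equation}\label{top}
\sum_{k=0}^n(-1)^kf^{(k)}(u)\,\theta_k,\qquad \theta_k:=\frac{1}{k!}L^k\alpha_k\in\Omega^{(n,n)}.
\end{equation}

A weight $\psi$ is a $\dbar_s$-closed element of $E^n_M$ for which only $\theta_n$ can be nonzero. The contraction of \cite{CL} satisfies $\iota_{e^i}(\psi\lrcorner\vartheta)=\psi\lrcorner(e^i\wedge\vartheta)$, and $\omega\wedge(\psi\lrcorner\vartheta)=\psi\lrcorner(\omega\wedge\vartheta)$ for scalar forms $\omega$ \cite[Lemmas 5.1 and 5.2]{CL}. Therefore
$$\psi\lrcorner e^{tS}=e^{-tP}\psi.$$
If $\psi=\Psi\otimes e_1\wedge\dots\wedge e_n$ locally, then \eqref{L} shows that the integrand of \eqref{formula} is
\begin{equation}\label{local}
e^{-u}\theta_n=\pm\,e^{-u}\,\Psi\wedge\dbar a_1\wedge\dots\wedge\dbar a_n,
\end{equation}
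with a sign depending only on $n$.

\begin{lemm}\label{calculus}
The operator $f(P)$ commutes with $\dbar_s$. If $f(x)=f(0)+xg(x)$ with $g$ smooth, then
$$f(P)=f(0)-[\dbar_s,\iota_\xi\,g(P)].$$
\end{lemm}

\begin{proof}
The operator $P$ commutes with $\dbar_s$ because $\dbar_s^2=0$. This proves the first assertion for polynomials $f$. The value of $[\dbar_s,f(P)]\alpha$ at a point $p$ involves only finitely many derivatives of $f$ at $u(p)$, so the assertion holds for all $f$. The Leibniz rule gives $f(P)=f(0)+Pg(P)$, and $Pg(P)=-[\dbar_s,\iota_\xi g(P)]$ by the first assertion.
\end{proof}

\subsection{The trace}
We recall the construction of \cite[Section 3]{CL}, in a form valid for any rank. On $M\setminus Z$ the operator $P$ is invertible, and $H=-\iota_\xi P^{-1}$ satisfies $[\dbar_s,H]=1$. If $\rho\in C_c^\infty(M)$ equals $1$ near $Z$, then
$$1-[\dbar_s,(1-\rho)H]=\rho+(\dbar\rho)H.$$
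It follows that $E_M/E_{c,M}$ is acyclic, and that each $\dbar_s$-closed $\alpha\in E^n_M$ can be written as
\begin{equation}\label{split}
\alpha=\alpha^c+\dbar_s\beta,
\end{equation}
with $\alpha^c$ compactly supported in any prescribed neighborhood of $Z$. The class of $\alpha^c$ in the cohomology of $E_{c,M}$ is determined by $\alpha$. By \eqref{stokes}, the number $\tr\alpha=\int_M\alpha^c$ is well defined, and it does not depend on $h$. For a weight $\psi$, \cite[Proposition 3.3]{CL} states that
\begin{equation}\label{restr}
\Res_Z\frac{\psi}{s}=\frac{(-1)^n}{(2\pi i)^n}\tr\psi.
\end{equation}
This is the only property of the virtual residue that we use.

\begin{lemm}\label{compact}
Let $\alpha\in E^n_M$ be $\dbar_s$-closed, let $I\subset\RR$ be an open interval, and let $f\in C_c^\infty(I)$. Let $C$ be a union of components of $u^{-1}(I)$ which is relatively compact in $M$.
\begin{enumerate}
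\item If $\alpha$ has compact support, then $\int_Mf(P)\alpha=f(0)\tr\alpha$.
\item If $\alpha$ is $\dbar_s$-exact, then $\int_Cf(P)\alpha=0$.
\item If $Z\subset C$, then $\int_Cf(P)\alpha=f(0)\tr\alpha$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) follows from Lemma \ref{calculus} and \eqref{stokes}. The set $C$ is open and closed in $u^{-1}(I)$, so $C\cap u^{-1}(\supp f)$ is closed in $M$, hence compact. If $\alpha=\dbar_s\beta$, then $f(P)\alpha=\dbar_sf(P)\beta$, and the restriction of $f(P)\beta$ to $C$ has compact support. This gives (2). For (3), take $\alpha^c$ in \eqref{split} with support in $C$, and apply (1) and (2).
\end{proof}

For a weight, this determines the distribution of $\theta_n$ among the levels of $u$.

\begin{prop}\label{radial}
Let $\psi$ be a weight and $R>0$. Let $C\supset Z$ be a relatively compact union of components of $\{u<R\}$. For every bounded Borel function $\phi$ on $[0,R)$,
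$$\int_C\phi(u)\,\theta_n=\frac{\tr\psi}{(n-1)!}\int_0^R\phi(x)x^{n-1}dx.$$
\end{prop}

\begin{proof}
Both sides are integrals of $\phi$ against finite complex measures on $[0,R)$, so we may assume $\phi\in C_c^\infty((-1,R))$. Choose $f\in C_c^\infty((-1,R))$ with
$$f(x)=\frac1{(n-1)!}\int_x^R\phi(y)(y-x)^{n-1}dy\qquad\text{for }-\tfrac12\le x<R.$$
Then $(-1)^nf^{(n)}=\phi$ on $[0,R)$. Now apply \eqref{top} and Lemma \ref{compact}(3).
\end{proof}

\section{Asymptotic values and the exponential type integral}

We now deal with components of $u^{-1}(I)$ that are not relatively compact. The idea is to follow a nonzero error term through smaller and smaller intervals $I$ until it produces an asymptotic value.

\begin{lemm}\label{path}
Let $I_j$ be bounded open intervals with $\overline{I_{j+1}}\subset I_j$ and lengths tending to zero, and let $c$ be their common point. Let $C_1\supset C_2\supset\cdots$, where $C_j$ is a component of $u^{-1}(I_j)$. If no $C_j$ is relatively compact, then $c$ is an asymptotic value of $u$.
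\end{lemm}

\begin{proof}
Exhaust $M$ by compact sets with $K_m\subset\operatorname{int}K_{m+1}$, and pick $p_j\in C_j\setminus K_j$. Note that $\overline{C_{m+1}}\subset C_m$, because $\overline{C_{m+1}}$ is a connected subset of $u^{-1}(I_m)$.

We claim that $C_{m+1}\setminus K_{m+1}$ meets only finitely many components of the open set $C_m\setminus K_m$. This is clear if $C_{m+1}$ misses $K_{m+1}$. Otherwise, join a given point of $C_{m+1}\setminus K_{m+1}$ to $K_{m+1}$ by a path in $C_{m+1}$, and stop when it first reaches $K_{m+1}$. The path lies in $C_m\setminus K_m$ and ends in $\overline{C_{m+1}}\cap\partial K_{m+1}$. The latter is a compact subset of $C_m\setminus K_m$, so it meets finitely many components. The claim follows.

By the claim there are infinite sets of indices $J_1\supset J_2\supset\cdots$ such that all $p_j$ with $j\in J_m$ lie in one component of $C_m\setminus K_m$. Choose $j_m\in J_m$, and join $p_{j_m}$ to $p_{j_{m+1}}$ within that component. The concatenation of these paths is divergent, and $u$ tends to $c$ along it.
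\end{proof}

\begin{prop}\label{key}
Let $I$ be a bounded open interval containing no asymptotic value of $u$. Let $\alpha\in E^n_M$ be $\dbar_s$-closed, and suppose that each $\theta_k$ is absolutely integrable on $u^{-1}(I)$. Then
$$\int_Mf(P)\alpha=f(0)\tr\alpha\qquad\text{for all }f\in C_c^\infty(I).$$
\end{prop}

\begin{proof}
Subtracting $\alpha^c$ does not affect the integrability. By \eqref{split} and Lemma \ref{compact}(1), we may therefore assume that $\alpha$ is exact, and we must show that the integral vanishes.

Consider triples $(I',C',f')$, where $I'\subset I$ is an open interval, $C'$ is a component of $u^{-1}(I')$, and $f'\in C_c^\infty(I')$; here the primes are only labels. Call such a triple \emph{bad} if $\int_{C'}f'(P)\alpha\ne0$. All these integrals converge absolutely by \eqref{top}. If $\int_Mf(P)\alpha\neq0$, then countable additivity gives a bad triple $(I_1,C_1,f_1)$ with $I_1=I$ and $f_1=f$.

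Suppose $(I_j,C_j,f_j)$ is bad. Using a partition of unity, write $f_j$ as a finite sum of functions $g\in C_c^\infty(J)$, where each interval $J$ has closure in $I_j$ and at most half its length. For one of the summands, $\int_{C_j}g(P)\alpha\ne0$. The set $C_j\cap u^{-1}(J)$ is a countable union of components of $u^{-1}(J)$, so the integral over one of these components is nonzero. This gives a bad triple $(I_{j+1},C_{j+1},f_{j+1})$ with $I_{j+1}=J$ and $C_{j+1}\subset C_j$.

By Lemma \ref{compact}(2), no $C_j$ is relatively compact. Lemma \ref{path} then gives an asymptotic value in $I$, a contradiction.
\end{proof}

\begin{theo}\label{general}
Let $V$ have any rank, and let $\alpha\in E^n_M$ be $\dbar_s$-closed. Suppose that for some $t_0>0$ each form $e^{-t_0u}\theta_k$ is absolutely integrable on $M$.
\begin{enumerate}
\item If $u$ has no finite asymptotic value, then
$$\int_Me^{-tP}\alpha=\tr\alpha\qquad\text{for all }t\ge t_0.$$
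\item If $u$ has no asymptotic value in $[0,c)$, where $0<c<\infty$, then for every $c_1\in(0,c)$,
$$\int_Me^{-tP}\alpha=\tr\alpha+O(e^{-c_1t})\qquad\text{as }t\to\infty.$$
\end{enumerate}
\end{theo}

\begin{proof}
(1) Choose $\chi_m\in C_c^\infty(\RR)$ equal to $1$ on $[-1,m]$, with derivatives of order at most $n$ bounded uniformly in $m$. Put $f_m(x)=\chi_m(x)e^{-tx}$. Proposition \ref{key} gives $\int_Mf_m(P)\alpha=\tr\alpha$. For $k\le n$ and $x\ge0$ we have $|f_m^{(k)}(x)|=O(e^{-t_0x})$, uniformly in $m$. By \eqref{top} and dominated convergence we may let $m\to\infty$.

(2) Take $c_2\in(c_1,c)$, and $\chi\in C_c^\infty((-2,c))$ equal to $1$ on $[-1,c_2]$. By Proposition \ref{key}, the function $\chi(x)e^{-tx}$ contributes $\tr\alpha$. For $x\ge0$ and $t\ge t_0$, the derivatives of order at most $n$ of $(1-\chi(x))e^{-tx}$ are
$$O\big((1+t)^ne^{-(t-t_0)c_2}e^{-t_0x}\big).$$
By \eqref{top}, this function contributes $O(e^{-c_1t})$.
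\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
In view of \eqref{restr}, part (1) is Theorem \ref{general}(1) with $\alpha=\psi$ and $t=t_0=1$. Part (2) is Proposition \ref{radial} with $C=\{u<R\}$ and $\phi(x)=e^{-x}$.
\end{proof}

\begin{coro}\label{exist}
Let $\alpha\in E^n_M$ be $\dbar_s$-closed. Every Hermitian metric on $V$ has a conformal multiple for which, for all $t>0$, the integral $\int_Me^{-tP}\alpha$ converges absolutely and equals $\tr\alpha$.
\end{coro}

\begin{proof}
Since $Z$ is compact, a first conformal change makes $u$ proper. Next replace $h$ by $\lambda(u)h$, where $\lambda\ge1$ is smooth and $|\lambda'|\le\lambda^2$. Then $u$ becomes the proper function $\lambda(u)u$, and $L$ becomes $\lambda L+\lambda'\,\dbar u\wedge\iota_\xi$. The new forms $\theta_k$ are therefore bounded by $\lambda(u)^{2n}\mu$, where $\mu$ is a continuous density independent of $\lambda$. On $\{u\ge1\}$ we have $e^{-t\lambda u}\lambda^{2n}\le C_t/\lambda$. It suffices to take for $1/\lambda$ a positive function, bounded by $1$ together with its derivative, which decays so fast that $\int_M\mu/\lambda(u)<\infty$. Theorem \ref{general}(1) then applies for every $t_0>0$.
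\end{proof}

\begin{exam}
Let $M=\CC^n$, $s(z)=z$ and $\Psi=e^{z_1^2/2}dz$, with the standard metric $h$. The integral of $\psi\lrcorner e^{tS}$ converges absolutely exactly for $t>1/2$, so Theorem \ref{thA}(1) applies. The assumptions of \cite{CL} give absolute convergence for all $t>0$, so they fail here for every choice of metric on $M$.

For a case in which $|s|$ is not proper, take $M=\CC$, $s(z)=z$, $\Psi=dz$ and $h=e^{-\varphi}$, where $\varphi=\sum_{j\ge2}j\,b(2^j(z-j))$. Here $b\ge0$ is smooth, supported in the unit disc, and $b(0)=1$. Then $|s|(j)\to0$, but $|s|$ is unbounded on every divergent path. The $j$th disc contributes $O(j^22^{-j})$ to the integral of the absolute value of \eqref{local}, so Theorem \ref{thA}(1) applies again.
\end{exam}

\begin{exam}\label{fail}
Let $M=\CC^2$, $s=(z_1,(z_1-1)z_2)$ and $\Psi=dz_1\wedge dz_2$, with the standard metric. The only zero of $s$ is the origin, and the least asymptotic value of $u$ is $1$. Off the line $z_1=1$ we can use $w=s(z)$ as coordinates, and then $\theta_2=\pm(w_1-1)^{-1}dw\wedge d\bar w$. The mean of $(w_1-1)^{-1}$ on the circle $|w_1|=r$ is $-1$ for $r<1$ and $0$ for $r>1$. Comparing with Proposition \ref{radial} for $R<1$, we find that the integral converges absolutely and
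$$\int_M\psi\lrcorner e^{tS}=(1-e^{-t})\tr\psi,\qquad \tr\psi\ne0.$$
So \eqref{formula} fails, and the exponent in Theorem \ref{general}(2) cannot be taken larger than $c$.
\end{exam}

\begin{rema}
For a general cocycle, the integrability of the separate terms in Theorem \ref{general} cannot be replaced by that of their sum. On $\CC$, with $s(z)=z$ and the standard metric, let $\alpha=\dbar_s(e^{|z|^2}\chi\,dz/z)$, where $\chi=0$ near $0$ and $\chi=1$ near infinity. Then $\tr\alpha=0$. The scalar component of $e^{-P}\alpha$ is $\dbar\chi\wedge dz/z$, which has compact support and integral $2\pi i$.
\end{rema}

\section{Sharpness of the condition at infinity}

In this section $\rank V=n$.

\subsection{Changing the metric}
By \eqref{local}, the integrand depends on $h$ only through the covector $a=(*,s)_h$. Away from $Z$ this covector can be prescribed almost freely.

\begin{lemm}\label{metric}
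Let $a'$ be a smooth section of $V^*$ which equals $a$ near $Z$ and satisfies $a'(s)>0$ on $M\setminus Z$. Then $a'=(*,s)_{h'}$ for some Hermitian metric $h'$.
\end{lemm}

\begin{proof}
On $M\setminus Z$ put
$$h'=h-\frac{a\otimes\bar a}{a(s)}+\frac{a'\otimes\overline{a'}}{a'(s)}.$$
This equals $h$ near $Z$, so it extends smoothly to $M$. The first two terms form a semipositive form with kernel $\CC s$, and the last term is semipositive and positive on $s$. Hence $h'$ is positive definite, and $(*,s)_{h'}=a'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Suppose $\ep\le\ep_0(h)$. If $|s|_{h'}$ tended to a finite limit $c$ along a divergent path, we would have $\limsup\big||s|_h-c\big|<\ep$ along that path, contrary to the definition of $\ep_0(h)$. So Theorem \ref{thA}(1) applies to every $h'$ under consideration, and $h$ is one of them.

Now suppose $\ep>\ep_0(h)$. There are $c>0$ and $\ep_1<\ep$ such that the open set $W=\{\big||s|_h-c\big|<\ep_1\}$ contains a divergent path. Fix $\eta\in(0,c^2)$ so small that
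\begin{equation}\label{eta}
\ep_1+\big|\sqrt{c^2\pm\eta}-c\big|<\ep.
\end{equation}
We work in the chart $N\subset\CC\times\CC^{n-1}$ and the frame provided by Lemma \ref{tube} of the Appendix. The coordinates are $(z,w)$ with $z=x+iy$. We have $\Psi=dz\wedge dw$, and $a_1=u$ because $e_1=s$. All modifications below have supports that lie in $N$ and are closed in $\CC^n$. They therefore extend smoothly by zero to $M$, and vanish near $Z$.

\smallskip
\emph{Step 1: a thin tube.} Choose a continuous $\tau_0:[0,\infty)\to(0,1]$ such that $N$ contains the set where $x\ge0$ and $|y|,|w|\le\tau_0(x)$. Let $B(x)\ge1$ be a continuous bound for the functions $a_i$ and their first derivatives on this set. By Whitney's approximation theorem there is a real analytic function $\delta$ near $[0,\infty)$ such that
\begin{equation}\label{delta}
0<|\delta|<\min\{\tau_0(x),\,e^{-x}B(x)^{-n}\},\qquad|\delta'|<1
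\end{equation}
on $[0,\infty)$. Choose a smooth function $\tau$ with $0<\tau\le\tau_0$ and $|\tau'|\le1$, so small that $\delta$ extends holomorphically to a neighborhood of $\{x\ge0,\ |y|\le\tau(x)\}$ and still satisfies \eqref{delta} on this set. Then $z$ and $v=w/\delta(z)$ are holomorphic coordinates on the tube
$$T=\{x\ge0,\ |y|\le\tau(x),\ |v|\le1\}\subset N.$$
In these coordinates $\Psi=\delta^{n-1}dz\wedge dv$, and the $a_i$ and their first derivatives are $O(B(x))$.

\smallskip
\emph{Step 2: a product structure in the middle of the tube.} Let $\kappa_1,\kappa_2:\RR\to[0,1]$ be smooth. We require $\kappa_1=0$ on $(-\infty,\frac12]$ and $\kappa_1=1$ on $[1,\infty)$, while $\kappa_2$ has compact support in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$. Put
$$\kappa=\kappa_1(x)\,\kappa_2(y/\tau(x))\,\kappa_2(|v|),$$
$$a_1^0=c^2+\eta\re v_1,\qquad a_i^0=\bar v_i\quad(2\le i\le n-1),$$
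and define
$$a_i'=(1-\kappa)a_i+\kappa a_i^0\quad(1\le i\le n-1),\qquad a_n'=a_n.$$
By Lemma \ref{metric} these functions come from a metric $h'$. The value of $a'_1=|s|^2_{h'}$ lies between $u$ and $a_1^0$, so \eqref{eta} gives $\sup\big||s|_{h'}-|s|_h\big|<\ep$.

On $T$ we have $\partial a_i'/\partial\bar v_j=O(B)$ and $\partial a_i'/\partial\bar z=O(B/\tau)$. By \eqref{local} and \eqref{delta}, the density of the new integrand in the coordinates $(z,v)$ is
$$O\big(|\delta|^{n-1}B^n/\tau\big)=O\big(e^{-x}/\tau(x)\big).$$
Here we used $n\ge2$. This bound is integrable on $T$, so the integral for $h'$ converges absolutely on $M$.

\smallskip
\emph{Step 3: changing the value.} Let $A(z)$ be the function of Lemma \ref{flux} for the domain $\{x>1,\ |y|<\tau(x)/2\}$. Let $b(v)\ge0$ be a nonzero smooth function with compact support in $\{|v|<\frac12\}$. For $\lambda\in\CC$, replace $a_n'$ by
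$$a_n'+\lambda\,\delta(z)^{1-n}A(z)\,b(v).$$
By Lemma \ref{metric} this again comes from a metric, and the norm of $s$ is the same as in Step 2. On the support of the added term we have $\kappa=1$, and
$$\dbar a_1'\wedge\dots\wedge\dbar a_{n-1}'=\tfrac{\eta}{2}\,d\bar v_1\wedge\dots\wedge d\bar v_{n-1}.$$
Hence the derivatives of $b$ do not contribute to \eqref{local}, and the integrand changes by
$$\pm\frac{\lambda\eta}{2}\,(\dbar A\wedge dz)\wedge\big(b(v)\,e^{-c^2-\eta\re v_1}\,dv\wedge d\bar v\big).$$
This form is absolutely integrable, and its integral is $\lambda$ times a nonzero constant. As $\lambda$ varies, the right side of \eqref{formula} takes every complex value.
\end{proof}

\subsection{Flat metrics and proper maps}
When $s=(s_1,\dots,s_n)$ and $h$ is standard, we have $\theta_n=\pm\Psi\wedge\overline{ds}$, where $ds=ds_1\wedge\dots\wedge ds_n$. Put
$$\sigma=\sum_j(-1)^{j-1}s_j\,ds_1\wedge\dots\wedge\widehat{ds_j}\wedge\dots\wedge ds_n.$$
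Then $\dbar\bar\sigma=n\,\overline{ds}$ and $\dbar u\wedge\bar\sigma=u\,\overline{ds}$. Thus, for a smooth function $q$ vanishing near $0$,
\begin{equation}\label{BM}
\dbar\big(q(u)u^{-n}\bar\sigma\big)=q'(u)u^{1-n}\,\overline{ds}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thC}]
By Hironaka's theorem, $M$ has a smooth projective compactification $\overline M$, with simple normal crossing boundary, on which $s$ extends to a morphism to $\PP^n$. Let $X\subset\overline M$ be the preimage of $\CC^n$, and put $D=X\setminus M$. Then $s:X\to\CC^n$ is projective, surjective and generically finite, say of degree $d$. Near a point where $\overline M\setminus X$ is given by $z_1\cdots z_k=0$, the function $1+u$ is bounded below by a positive multiple of $|z_1\cdots z_k|^{-2}$. So $e^{-u}$ absorbs all poles along $\overline M\setminus X$. Simple poles are locally integrable. Consequently the integral converges absolutely for each algebraic form $\Psi$ that is regular on $X$ except for at most a simple pole along one component of $D$.

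If $s$ is proper on $M$, then $D=\emptyset$, and Theorem \ref{thA} gives the first assertion. Suppose now that $s$ is not proper on $M$, and that \eqref{formula} holds for all the forms $\Psi$ just described. We derive a contradiction in three steps.

\smallskip
\emph{Step 1: $s(D)$ avoids the origin.} Take a relatively compact open set $U\subset M$ containing $Z$, and $R>0$ with $u>R$ on $\partial U$. Proposition \ref{radial} applies to $C=U\cap\{u<R\}$. For $\Psi=ds$ we have $\theta_n=c_n\,s^*d\mathrm{vol}$ with a constant $c_n\ne0$, and \eqref{formula} gives $\tr\psi=c_n\pi^nd$. Proposition \ref{radial} with $\phi=1$ now yields
$$\int_Cs^*d\mathrm{vol}=d\,\frac{\pi^nR^n}{n!}=\int_{\{p\in X:\ u(p)<R\}}s^*d\mathrm{vol}.$$
Since $ds\ne0$ almost everywhere, the open set $\{p\in X:u(p)<R\}$ lies in the compact set $\overline C\subset M$. Thus $\{u<R\}$ is relatively compact in $M$, and $u\ge R$ on $D$.

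\smallskip
\emph{Step 2: a weight with a pole along $D$.} Suppose that $s(D)$ has codimension at least two, and let $g$ be a regular function on $M$. The elementary symmetric functions of the values of $g$ on a general fiber of $s$ are rational functions on $\CC^n$. They are locally bounded off $s(D)$, so they are polynomials. Hence $g$ is bounded on each sublevel set of $u$. As $M$ admits a proper regular map to an affine space, $s$ is then proper on $M$, contrary to our assumption.

So some component $D_0$ of $D$ maps onto a closed hypersurface of $\CC^n$. By Step 1 this hypersurface misses the origin, so it is not a cone, and the Euler vector field is not everywhere tangent to it. Now $\sigma$ is the pullback of the contraction of the standard holomorphic $n$-form with the Euler field. It follows that $\sigma|_{D_0}$ is a nonzero section of $K_{D_0}$.

The Grauert--Riemenschneider theorem says that $R^is_*K_X=0$ for $i>0$, when $s$ is a projective, surjective and generically finite morphism from a smooth variety \cite[Theorem 4.3.9]{La}. Since $\CC^n$ is affine, $H^1(X,K_X)=0$. The sequence
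$$0\longrightarrow K_X\longrightarrow K_X(D_0)\longrightarrow K_{D_0}\longrightarrow0$$
therefore gives an algebraic section $\Psi$ of $K_X(D_0)$ with Poincar\'e residue $\sigma|_{D_0}$. Let $\psi$ be the corresponding weight on $M$.

\smallskip
\emph{Step 3: the error term.} Let $q\ge0$ be a smooth function on $[0,\infty)$ which vanishes near $0$ and equals $\int_x^\infty e^{-y}y^{n-1}dy$ for $x\ge R/2$. Put $\phi(x)=e^{-x}+x^{1-n}q'(x)$. Then $\phi=0$ for $x\ge R/2$, and $\int_0^R\phi(x)x^{n-1}dx=(n-1)!$. Proposition \ref{radial}, applied to $\{u<R\}$, gives $\int_M\phi(u)\theta_n=\tr\psi$. Hence
\begin{equation}\label{error}
\int_M\psi\lrcorner e^S-\tr\psi=\pm\int_Mq'(u)u^{1-n}\,\Psi\wedge\overline{ds}.
\end{equation}
Put $q_m(x)=\chi(x-m)q(x)$, where $\chi$ is smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$. The form $q_m(u)u^{-n}\bar\sigma$ is smooth with compact support on $X$. By \eqref{BM} and the Cauchy--Pompeiu formula across $D_0$,
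$$\int_Mq_m'(u)u^{1-n}\,\Psi\wedge\overline{ds}=\pm2\pi i\int_{D_0}q_m(u)u^{-n}\,\sigma\wedge\bar\sigma.$$
We have $x^{1-n}q_m'(x)=O(e^{-x})$ uniformly in $m\geq 1$, so the left side tends to the integral on the right of \eqref{error}. On $D_0$ the form $\sigma\wedge\bar\sigma$ is a constant multiple of a nonnegative form that is not identically zero, and $q(u)>0$. The modulus of the right side is therefore nondecreasing in $m$, and positive for large $m$. So \eqref{error} is not zero, which is the desired contradiction.
\end{proof}

\section{Appendix: holomorphic tubes along a divergent path}

We prove the two lemmas used for Theorem \ref{thB}. The first relies on the following standard facts about the strong $C^1$ topology \cite[Chapter 2]{Hi}. Embeddings form an open set. A proper map from a curve to a manifold of dimension at least three can be approximated by embeddings. Smooth maps between real analytic manifolds can be approximated by real analytic ones. Finally, real analytic manifolds embed analytically in Euclidean space, and so carry real analytic Riemannian metrics.

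\begin{lemm}\label{tube}
Let $M$ be connected, $n\ge2$ and $\psi\not\equiv0$. Let $W\subset M$ be an open set containing a path that is divergent in $M$. Then there are an open neighborhood $N$ of $[0,\infty)\times\{0\}$ in $\CC\times\CC^{n-1}$ and a holomorphic open embedding $\Phi:N\to W\setminus Z$ with the following properties.
\begin{enumerate}
\item $\Phi^*V$ has a holomorphic frame in which $s=e_1$ and $\psi=dz\wedge dw\otimes e_1\wedge\dots\wedge e_n$.
\item If a closed subset of $\CC^n$ is contained in $N$, then its image is closed in $M$.
\end{enumerate}
\end{lemm}

\begin{proof}
The manifold $M$ is not compact, so $Y=Z\cup\{\psi=0\}$ is a nowhere dense analytic subset. Cover the path by a chain of coordinate balls in $W$ which is locally finite in $M$. As $Y$ disconnects none of them, $W\setminus Y$ also contains a divergent path. By approximation we obtain a real analytic embedding $\gamma:(-2,\infty)\to W\setminus Y$ which diverges in $M$ as $x\to\infty$.

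Choose real analytic vector fields $X_1,\dots,X_{n-1}$ along $\gamma$ which form, together with $\gamma'$, a complex basis of $TM$. Using a real analytic Riemannian metric, define
$$\Phi(x,w)=\exp_{\gamma(x)}\Big(\sum_jw_jX_j(x)\Big)$$
on a contractible neighborhood of the axis $(-2,\infty)\times\{0\}$ in $\RR^n$. There the nowhere vanishing section $e_1=s$ can be completed to a real analytic frame of $\Phi^*V$. The map and the frame extend holomorphically to a neighborhood $N$ of the axis in $\CC^n$. The extension of $\Phi$ embeds the axis and has invertible differential along it, so it is an open embedding into $W\setminus Y$ after $N$ is shrunk. Since $\psi$ has no zero on the image and $n\ge2$, we obtain (1) by rescaling $e_n$.

Finally, fix a complete Riemannian metric on $M$. Shrink $N$ around $[0,\infty)\times\{0\}$ so that on $N$ we have $\re z>-1$, $|\im z|<1$, $|w|<1$ and $\operatorname{dist}(\Phi(z,w),\gamma(\re z))<1$. A sequence in $N$ whose image converges in $M$ is then bounded in $\CC^n$. This gives (2).
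\end{proof}

The second lemma uses the function $\exp(e^\zeta)$, as in the classical construction of entire functions that are bounded outside a half-strip.

\begin{lemm}\label{flux}
Let $\Omega=\{x+iy:\ x>1,\ |y|<\tau(x)\}$, where $\tau$ is positive and continuous on $[1,\infty)$. There is $A\in C^\infty(\CC)$ with $\supp A\subset\Omega$ such that $\dbar A\wedge dz$ is absolutely integrable and $\int_\CC\dbar A\wedge dz=2\pi i$.
\end{lemm}

\begin{proof}
We first work on $\Sigma=\{\re\zeta>0,\ |\im\zeta|<\pi\}$. Put
$$A_0(\zeta)=\chi_1(\re\zeta)\,\chi_2(\im\zeta)\exp(e^\zeta),$$
where $\chi_1$ is smooth with $\chi_1=0$ on $(-\infty,1]$ and $\chi_1=1$ on $[2,\infty)$, and $\chi_2\in C_c^\infty((-\pi,\pi))$ equals $1$ on $[-\frac{2\pi}3,\frac{2\pi}3]$. For $\frac{2\pi}{3}\le|\im\zeta|\le\pi$ we have $|\exp(e^\zeta)|\le\exp(-\frac12e^{\re\zeta})$. Hence $\dbar A_0\wedge d\zeta$ is absolutely integrable. By Stokes' theorem, the same estimate, and the mean value property of the exponential function,
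$$\int_{\re\zeta<R}\dbar A_0\wedge d\zeta=i\int_{-\pi}^{\pi}\chi_2(y)\exp(e^{R+iy})\,dy=2\pi i+o(1)\qquad(R\to\infty).$$

Both $\Omega$ and $\Sigma$ are Jordan domains in the Riemann sphere with $\infty$ on the boundary. By the theorems of Riemann and Carath\'eodory, there is a conformal map $\zeta:\Omega\to\Sigma$ which extends to a homeomorphism of the closures fixing $\infty$. Define $A$ on $\Omega$ by $A\,dz=\zeta^*(A_0\,d\zeta)$. The set $\supp A_0\cup\{\infty\}$ is compact, so the support of $A$ is closed in $\CC$, and $A$ extends smoothly by zero. The remaining assertions follow by change of variables.
\end{proof}

\end{document}
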